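\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
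\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}

\title{The Maurer--Cartan spaces of Weinstein domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which formal germs occur as the Maurer--Cartan space of the $L_\infty$ structure on the symplectic cohomology of a Weinstein domain, that is, as the deformation space of its wrapped Fukaya category. Over $\Q$, and when $SH^2$ is finite-dimensional, they are exactly the germs cut out by computable power series. Thus every algebraic singularity occurs, and so do germs which are not analytic. For cotangent bundles of simply connected manifolds the germ is always algebraic, and up to a smooth factor every algebraic singularity occurs in one fixed dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Maurer--Cartan elements: the compact case}

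The Hamiltonian Floer cochains of a closed symplectic manifold form an $L_\infty$ algebra. The closed--open map converts its Maurer--Cartan elements into deformations of the Fukaya category. This deformation problem is expected to be as simple as possible: the $L_\infty$ algebra should be formal and abelian, the Maurer--Cartan space should be smooth, and its points should be the bulk deformations \cite[\S 1.1]{BES}. The mirror statement is the Bogomolov--Tian--Todorov theorem.

\subsection{The case of Weinstein domains}

Now let $X$ be a Liouville domain with a $\mathbb{Z}$-grading. Borman, El Alami and Sheridan \cite{BES} construct an $L_\infty$ structure on the symplectic cochains $SC^*(X)$, and an $L_\infty$ morphism
\[
\CO: SC^*(X) \dashrightarrow CC^*(\cW(X))
\]
to the Hochschild cochains of the wrapped Fukaya category; see \cite{AGV,PS} for other models. Its Maurer--Cartan elements matter because they record compactifications of $X$ \cite{BES2}. Owing to the non-constant orbits, one expects that the $L_\infty$ structure need not be formal and that the Maurer--Cartan space need not be smooth, see \cite[\S 1.2]{BES} and \cite{Sh}. In this paper we find out exactly which Maurer--Cartan spaces occur when $X$ is Weinstein.

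We use coefficients in $\Q$. For Weinstein $X$ the map $\CO$ is a quasi-isomorphism (see Remark \ref{rmk:models}), so its source and target have the same Maurer--Cartan elements up to gauge. If $SH^2(X)\cong HH^2(\cW(X))$ is finite-dimensional, then the Maurer--Cartan functor of $CC^*(\cW(X))$ has a hull. This is a ring of the form
\begin{equation}\label{eq:H}
H=\Q[[x_1,\dots,x_r]]/(f_1,\dots,f_k), \qquad f_a(0)=0,
\end{equation}
well defined up to isomorphism. We call it the \emph{Kuranishi ring} $\cK(X)$.

We say that a ring is \emph{algebraic} if it has a presentation \eqref{eq:H} in which the $f_a$ are polynomials. We say that it is \emph{computable} if it has one in which some algorithm computes the coefficients of the $f_a$. Our first main result is a complete classification.

\begin{mainthm}\label{thm:A}
A ring $H$ is the Kuranishi ring of a graded Weinstein domain with finite-dimensional $SH^2$ if and only if $H$ is computable. In that case the domain can be chosen $2$-connected, and of any sufficiently large even dimension.
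\end{mainthm}

A $2$-connected domain has no bulk classes in degree $2$, so all of these deformations come from non-constant orbits.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item The formal neighbourhood of any rational point, on any scheme of finite type over $\Q$, is the Maurer--Cartan space of a Weinstein domain.
\item There is a Weinstein domain with $SH^2(X)\cong\Q$ whose $L_\infty$ structure is not formal, and for which every Maurer--Cartan element over $\Q[[q]]$ is gauge equivalent to zero.
\item There is a Weinstein domain with $SH^2(X)\cong\Q^3$ whose Maurer--Cartan space is not the completion of any complex analytic germ.
\end{enumerate}
\end{corollary}

The last part has no counterpart for compact complex manifolds, whose Kuranishi spaces are analytic. It shows that convergence of deformation spaces does not follow from the finiteness and Calabi--Yau properties of wrapped Fukaya categories.

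Our second main result concerns the most familiar Weinstein domains. Here only algebraic germs appear, but they all do.

\begin{mainthm}\label{thm:B}
If $Q$ is a closed simply connected spin manifold, then $\cK(T^*Q)$ is algebraic. Conversely, there is an integer $n$ with the following property: for every algebraic $H$ there is a closed, simply connected, stably parallelizable $n$-manifold $Q$ such that $\cK(T^*Q)\cong H[[y_1,\dots,y_l]]$ for some $l$.
\end{mainthm}

The proof gives $n=6192$, which we have not tried to optimize. In Theorem \ref{thm:A} the dimension we obtain depends on $H$. Neither theorem says which germs occur for smooth affine varieties.

\begin{rmk}\label{rmk:models}
The wrapped Fukaya category has several definitions. We quote \cite{GPS}, which defines it by localization, and \cite{Ab,Ga}, which use quadratic Hamiltonians; as is customary, we treat these as interchangeable. Our proofs concern $CC^*(\cW(X))$. To transfer the results to $SC^*(X)$ one needs only that $\CO$ is a quasi-isomorphism, which is Ganatra's theorem \cite{Ga} combined with generation by cocores \cite{CDGG,GPS}. As noted in \cite[\S 1.2]{BES}, for the telescope model of that paper this step rests on the same comparison of models.
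\end{rmk}

\begin{rmk}
Theorem \ref{thm:B} is a form of Murphy's law in the sense of Vakil \cite{Va}. Like his work, and that of Kapovich--Millson on representation varieties \cite{KM}, it uses the encoding of equations by plane configurations due to von Staudt and Mn\"ev \cite{Mn}. Singular moduli spaces of rational homotopy types were studied by Schlessinger--Stasheff \cite{SS}. The shape of Theorem \ref{thm:A} is that of Higman's embedding theorem \cite{Hi}. Machines have been encoded in linear algebra and in formal solutions of equations before, see for instance \cite{DL,Gr}.
\end{rmk}

\begin{rmk}
For Theorem \ref{thm:A} we need Weinstein domains with prescribed wrapped Fukaya categories. We assemble them from the tools of Ganatra--Pardon--Shende \cite{GPS}, and claim no novelty for the principle that this can be done. The close relation between Weinstein manifolds and dg algebras of finite type was proposed by Kontsevich \cite{Ko}, and Efimov \cite{Ef} relates finite cell categories to quotients of directed ones. Lazarev--Sylvan \cite{LS} realize twisted complexes geometrically by means of finite CW complexes, an idea we borrow in Lemma \ref{lem:face}. The doubling in Section \ref{sec:doubling} is a version of Seidel's suspension \cite{Se}, whose relation to Calabi--Yau completions appears in work of Lekili--Ueda \cite{LU}.
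\end{rmk}

\subsection{Outline}

In Section \ref{sec:def} we fix conventions and prove that Kuranishi rings are computable. In Section \ref{sec:cubes} we turn the deformation problem of an object into that of a category, and in Section \ref{sec:weinstein} into that of a Weinstein domain. In Section \ref{sec:machines} we construct objects with any computable deformation space, which completes the proof of Theorem \ref{thm:A}. Section \ref{sec:cotangent} proves Theorem \ref{thm:B}, and depends only on Section \ref{sec:def}.

\section{Deformation functors}\label{sec:def}

\subsection{Hulls}

We grade $L_\infty$ algebras as in \cite{BES}. Thus Hochschild cochains have their usual degrees, and Maurer--Cartan elements have degree $2$. Throughout, $(R,\fm)$ denotes a local Artin $\Q$-algebra with residue field $\Q$. We write $\Def_\fg(R)$ for the set of Maurer--Cartan elements in $\fg\otimes\fm$ modulo gauge. The tangent space of this functor is $H^2(\fg)$. If it is finite-dimensional there is a \emph{hull}: a smooth morphism $\Spf H\to\Def_\fg$ which is bijective on tangent spaces. We use the following standard fact \cite{Ma}:
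\begin{itemize}
\item[(D)] An $L_\infty$ morphism which is surjective on $H^1$, bijective on $H^2$ and injective on $H^3$ induces an isomorphism of deformation functors.
\end{itemize}

For a dg category $\cA$ we set $\Def_\cA=\Def_{CC^*(\cA)}$. This is Morita invariant \cite{Ke1}. For a twisted complex $E$ we set $\Def_E=\Def_{\End(E)[-1]}$; it classifies deformations of the twisting differential of $E$. All tensor products and morphism spaces of modules are derived.

\begin{lemma}\label{lem:retract}
Suppose that there are morphisms $\Spf H\to\Def_\fg\to\Spf H$ whose composite is the identity, and that the second is injective on tangent spaces. Then $H$ is the hull of $\Def_\fg$.
\end{lemma}

\begin{proof}
Let $H'$ be the hull. By smoothness the first morphism lifts to $\Spf H'$, so we get homomorphisms $H\to H'\to H$ composing to the identity. The map $H\to H'$ is therefore injective. It is surjective on cotangent spaces, hence surjective.
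\end{proof}

\subsection{Finite cell categories}\label{sec:cells}

A dg category is \emph{finite cell} if it is built from the empty category in finitely many steps. Each step either adjoins an object, or freely adjoins a morphism whose differential is a given cocycle in the category built so far. We call two dg categories \emph{equivalent} if their categories $\Tw$ of twisted complexes are quasi-equivalent. A dg category is \emph{finite} if it is equivalent to a finite cell one. For example, a directed $A_\infty$ category with finitely many objects and finite-dimensional morphism spaces is finite, by the bar--cobar construction. A dg category is \emph{bounded} if each morphism complex has bounded cohomology.

Modules are covariant unless stated otherwise, so a module $F$ can be evaluated on a twisted complex $E$. The following operations adjoin finitely many cells, and so preserve finiteness.
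\begin{itemize}
\item The \emph{quotient} $\cC/\cS$ by a finite set of twisted complexes adjoins a contraction of each. Its modules are the $\cC$-modules which vanish on $\cS$. Every twisted complex over $\cC/\cS$ is the image of one over $\cC$.
\item The \emph{gluing} of $\cC_1$ and $\cC_2$ along a bimodule $\cM$ has $\cM$ as its morphisms from $\cC_1$ to $\cC_2$, and none in the other direction. It is finite if $\cC_1$ and $\cC_2$ are finite and $\cM$ is a twisted complex of free bimodules.
\item As a special case, the \emph{one-point extension} $\cC\langle E\rangle$ adjoins an object $\bullet$ and a free closed morphism $E\to\bullet$. Its modules are the triples $(F,W,F(E)\to W)$, where $W$ is a complex.
\end{itemize}
The Hochschild cochains of a gluing $\mathcal G$ fit into an exact triangle \cite{Ha,Ke1}
\begin{equation}\label{eq:MV}
CC^*(\mathcal G)\to CC^*(\cC_1)\oplus CC^*(\cC_2)\to \End(\cM).
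\end{equation}

If $\cA$ is finite cell, let $\fd(\cA)\subset CC^*(\cA)$ be the dg Lie subalgebra spanned by the derivations and the cochains of length zero. The diagonal bimodule of $\cA$ has a standard semi-free resolution, with one generator for each object and one for each generating morphism. It follows that the inclusion of $\fd(\cA)$ is a quasi-isomorphism.

\subsection{Computability}

\begin{prop}\label{prop:computable}
Let $\cA$ be finite cell, with $HH^2(\cA)$ finite-dimensional. Then the hull $H$ of $\Def_\cA$ is computable. If $\fd(\cA)$ is finite-dimensional in each degree, then $H$ is algebraic.
\end{prop}

\begin{proof}
For the second statement, choose a complement to the coboundaries in $\fd^2(\cA)$. The Maurer--Cartan elements in this complement form an affine scheme of finite type, whose completion at $0$ is a hull \cite{GM}.

For the first, note that an element of $\fd(\cA)$ is a finite amount of data, and that the differential and bracket are computable. Fix cocycles $\xi_1,\dots,\xi_r$ representing a basis of $HH^2(\cA)$. The lengths $\ell_j$ of the rings $H_j=H/\fm_H^{j+1}$ are eventually polynomial in $j$, so they form a computable sequence. A \emph{$j$-jet} consists of an ideal $I_j\subset\Q[x_1,\dots,x_r]$ of colength $\ell_j$, with $(x)^{j+1}\subset I_j\subset (x)^2$, and a Maurer--Cartan element over $\Q[x]/I_j$ with linear term $\sum x_i\xi_i$. One can decide whether given finite data form a $j$-jet.

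A $j$-jet is induced from the hull by a map $H_j\to\Q[x]/I_j$, up to gauge. This map is surjective on cotangent spaces, so it is an isomorphism by comparing lengths. Lifting the coordinates $x_i$ and the gauge transformation to $H_{j+1}$, we see that every $j$-jet extends to a $(j+1)$-jet. An exhaustive search therefore computes a compatible sequence of jets. Hence $H\cong\Q[[x]]/I$, where the ideals $I+(x)^{j+1}=I_j$ are computable.

By the Artin--Rees lemma there is a $j_0$ with $I\cap(x)^{j_0+1}\subset (x)I$. Take generators of $I_{j_0}/(x)^{j_0+1}$ and lift them, by linear algebra, to $I_j/(x)^{j+1}$ for $j=j_0+1,j_0+2,\dots$ in turn. The limits are computable power series, and they generate $I$ by Nakayama's lemma.
\end{proof}

\section{Cubical presentations}\label{sec:cubes}

\subsection{Faces}

Let $[1]$ be the poset $\{0<1\}$, and let $\Lambda_m$ be the linearization of $[1]^m$. A $\Lambda_m$-module is an $m$-cube of complexes. Over $\Lambda_1$ there are three distinguished twisted complexes, namely $0$, $1$ and $\ast=\Cone(0\to1)$. A \emph{face} of $\Lambda_m$ is a tensor product $\sigma\in\{0,1,\ast\}^m$ of these. Thus $F(\sigma)$ is the total cone of $F$ over the corresponding face of the cube. Every face has $\End(\sigma)\simeq\Q$.

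\begin{lemma}\label{lem:face}
Let $E$ be a twisted complex over $\Lambda_m$. There is an equivalence $\Lambda_{m'}/\cS'\simeq\Lambda_m$, with $\cS'$ a set of faces, under which some shift of $E$ and all the faces of $\Lambda_m$ are images of faces.
\end{lemma}

\begin{proof}
Let $V$ be an $m$-cube of finite-dimensional complexes. The functor sending $F$ to the total cone of $q\mapsto V(q)\otimes F(q)$ is evaluation on a twisted complex. This defines an equivalence from such cubes $V$ to $\Tw\Lambda_m$. Indeed, for $m=1$ it takes the morphism between the two projective modules to the morphism $1\to\ast$, and the general case is a tensor power of this one. Let $V$ correspond to $E$.

We claim that there is an increasing family $(K_q)_{q\in[1]^m}$ of finite simplicial complexes whose reduced chains form a shift of $V$. The module $V$ is built by finitely many cones on maps from shifts of representable modules, so we argue by induction, starting from a point. A map from a shift of the module represented by $q$ is a class in $\widetilde H_*(K_q;\Q)$. After suspending the whole family enough times, a non-zero multiple of this class is represented by a map from a sphere, by Serre's theorem. Attach the simplicial mapping cone to every $K_{q'}$ with $q'\ge q$. This proves the claim.

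Let $\{1,\dots,d\}$ be the set of all vertices. The set
\[
U=\{(q,s)\in[1]^m\times[1]^d : \{i: s_i=0\}\in K_q\}
\]
is upward closed. Consider the modules $G$ over $[1]^m\times[1]^d\times[1]$ such that:
\begin{itemize}
\item $G(q,s,1)\to G(q,s',1)$ is a quasi-isomorphism for each edge $s<s'$ of $[1]^d$;
\item $G(q,s,0)\to G(q,s,1)$ is a quasi-isomorphism for $(q,s)\in U$;
\item $G(q,s,0)$ is acyclic for $(q,s)\notin U$.
\end{itemize}
These conditions say that $G$ vanishes on a set $\cS'$ of faces. They also say that $G(-,-,1)$ is pulled back from a $\Lambda_m$-module $F$, and that $G(-,-,0)$ is the extension by zero of its restriction to $U$. So $G\mapsto F$ identifies $\Lambda_{m+d+1}/\cS'$ with $\Lambda_m$, and $F(\sigma)=G(\sigma,0,1)$ for each face $\sigma$. Finally, the total cone of $G(q,-,0)$ is $\widetilde C_*(K_q)[1]\otimes F(q)$. Hence $G(\ast,\dots,\ast,0)$ is a shift of $F(E)$.
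\end{proof}

\begin{prop}\label{prop:cubical}
Every finite dg category is equivalent to $\Lambda_m/\cS$, for some $m$ and some set $\cS$ of faces. A tensor product of finite dg categories is finite.
\end{prop}

\begin{proof}
Call $\cC$ \emph{cubical} if it is equivalent to $\Lambda_m/\cS$ for a finite set $\cS$ of twisted complexes. Cubical categories are finite, and they are closed under quotients and tensor products. By repeated use of Lemma \ref{lem:face} we may arrange that $\cS$ consists of faces, and that any given twisted complex over $\cC$ is a shift of a face. It remains to show that finite cell categories are cubical.

We first treat a one-point extension $\cC\langle E\rangle$ of a cubical category. Shifting $E$ does not change it, so we may assume that $E$ is a face. Evaluation at $E$, on all $\Lambda_m$-modules, has a right adjoint $W\mapsto W\otimes\Hom(-,E)^\vee$. Since $\End(E)\simeq\Q$, this adjoint is fully faithful. Its image consists of the modules which vanish on ${}^\perp E$, a subcategory generated by the mutations of the vertices through $E$. A $\cC\langle E\rangle$-module is therefore the same as a map $F\to F'$ of $\Lambda_m$-modules, where $F$ vanishes on $\cS$ and $F'$ vanishes on those mutations. This presents $\cC\langle E\rangle$ as a quotient of $\Lambda_{m+1}$.

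Adjoining an object is the one-point extension along $0$. Adjoining a morphism amounts to adjoining a null-homotopy of a closed morphism $b:E_1\to E_2$ of degree zero between twisted complexes. To do this, form the one-point extension along $\Cone(b)$, and then take the quotient by the cone of the composite $E_2\to\Cone(b)\to\bullet$. A module over the result is a $\cC$-module $F$ with a retraction of $F(E_2)\to F(\Cone b)$, that is, with a null-homotopy of $F(b)$.
\end{proof}

\subsection{From objects to categories}

The cube has no deformations. We use this to remove the deformations of an arbitrary finite category, while keeping those of its objects.

\begin{prop}\label{prop:rigid}
Let $\cC$ be finite and bounded, and let $E$ be a twisted complex with $\Ext^0(E,E)=\Q$. There is a non-zero bounded finite cell category $\cA$ such that $HH^1(\cA)=0$ and $\Def_\cA\cong\Def_E$. The isomorphism is induced by a map to $\fd(\cA)$ which takes values in the derivations.
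\end{prop}

\begin{proof}
Write $\cC=\Lambda_m/\cS$, and let $\widehat\cC$ be the gluing of $\Lambda_m$ to $\cC$ along the bimodule $\cC$. It is bounded, and it is finite because it is equivalent to $\Lambda_{m+1}/(\cS\otimes1)$. Since $\cC$ is a quotient of $\Lambda_m$ we have $\cC\otimes_{\Lambda_m}\cC\simeq\cC$. Therefore the map from $CC^*(\cC)$ to the endomorphisms of the gluing bimodule is a quasi-isomorphism. Now \eqref{eq:MV} gives
\[
HH^*(\widehat\cC)\cong HH^*(\Lambda_m)\cong HH^*(\Lambda_1)^{\otimes m}=\Q.
\]

Replace $\widehat\cC$ by a finite cell model. As $\cC$ is a full subcategory of $\widehat\cC$, we can regard $E$ as a twisted complex over this model without changing $\Def_E$. Put $\cA=\widehat\cC\langle E\rangle$. An endomorphism of $E$ acts on $\hom_\cA(-,\bullet)=\hom(-,E)$, and so defines a derivation of $\cA$ which vanishes on $\widehat\cC$. This gives a map of dg Lie algebras $\End(E)[-1]\to\fd(\cA)$, which is the connecting map of \eqref{eq:MV}. Hence $HH^1(\cA)=\Ext^0(E,E)/\Q=0$, and $HH^j(\cA)\cong\Ext^{j-1}(E,E)$ for $j\ge2$. We conclude by (D).
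\end{proof}

\section{Weinstein domains}\label{sec:weinstein}

\subsection{Weinstein pairs}

A \emph{Weinstein pair} $(Y,Z)$ is a Weinstein domain $Y$ with a Weinstein hypersurface $Z$ in its boundary. It has an associated Liouville sector, a partially wrapped category $\cW(Y,Z)$, and a functor $\cW(Z)\to\cW(Y,Z)$. This functor sends the cocore of each critical handle of $Z$ to the corresponding \emph{linking disc}. We use the following results; for (W1)--(W4) see \cite[\S 1]{GPS}, and for products of pairs see also \cite[\S 3]{El}.
\begin{itemize}
\item[(W1)] $\cW(Y,Z)$ is generated by the cocores of $Y$ and the linking discs of $Z$.
\item[(W2)] A product of Weinstein pairs is a Weinstein pair, and its wrapped category is equivalent to the tensor product of those of the factors. Products of linking discs are linking discs. In particular, multiplying by $T^*[0,1]$ induces an equivalence, which is compatible with inclusions of sectors.
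\item[(W3)] Omitting some critical handles of $Z$ replaces $\cW(Y,Z)$ by its quotient by their linking discs.
\item[(W4)] If a Weinstein manifold is glued from the sectors of two pairs along their common hypersurface $Z$, then its wrapped category is equivalent to the homotopy pushout of theirs over $\cW(Z)$.
\item[(W5)] If $X$ is a Weinstein domain of dimension $2N$, then $\cW=\cW(X)$ is homologically smooth, and $\cW^!\simeq\cW[-N]$ as bimodules \cite{Ga}.
\end{itemize}
Here $(-)^!$ is the dual of a perfect bimodule, so that $\cW^!$ is the dual of the diagonal.

\begin{lemma}\label{lem:pair}
Every finite dg category is equivalent to $\cW(B^{2m},Z)$, for some $m$ and some Weinstein hypersurface $Z\subset S^{2m-1}$.
\end{lemma}

\begin{proof}
The disc with three points on its boundary has wrapped category $\Lambda_1$. Up to shift, its linking discs are $0$, $1$ and $\ast$. By (W2), the $m$-fold product of this pair has wrapped category $\Lambda_m$. Its hypersurface has $3^m$ critical handles, whose linking discs are the faces. Now apply Proposition \ref{prop:cubical} and (W3).
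\end{proof}

\subsection{Doubling}\label{sec:doubling}

We write $T_A(L)=\bigoplus_{w\ge0}L^{\otimes_Aw}$ for the tensor algebra of an $A$-bimodule $L$. For $T=T_A(L)$ there is an exact triangle of $T$-bimodules
\begin{equation}\label{eq:res}
T\otimes_AL\otimes_AT\to T\otimes_AT\to T.
\end{equation}
In particular $A\otimes_TA\simeq A\oplus L[1]$.

\begin{lemma}\label{lem:double}
Let $B_0\to A$ be a map of dg algebras, and put $\Theta=\Cone(A\otimes_{B_0}A\to A)$. Define $B_{j+1}$ inductively as the homotopy pushout $A\sqcup_{B_j}A$, with its fold map to $A$. Then $B_k\simeq T_A(\Theta[k-2])$ for $k\ge2$.
\end{lemma}

\begin{proof}
Let $\Theta_j=\Cone(A\otimes_{B_j}A\to A)$. The bimodule $A\otimes_{B_{j+1}}A$ is the homotopy pushout of two copies of $A\otimes_{B_j}A\to A$. So $\Theta_{j+1}\simeq\Theta_j[1]$.

For $k\ge2$, the algebra $B_{k-1}$ is an augmented $A$-algebra. Present it as $T_A(V)$, where $V$ is a free graded bimodule and the differential $d$ preserves the augmentation ideal. Computing the pushout with the cylinder of \cite{BL}, we find $B_k\simeq T_A(V[1])$, with the differential induced by the part of $d$ which is linear in $V$. So $B_k\simeq T_A(L)$ for some dg bimodule $L$, compatibly with the maps to $A$. By \eqref{eq:res} we have $L[2]\simeq\Theta_k\simeq\Theta[k]$.
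\end{proof}

Recall that the \emph{Calabi--Yau completion} of a smooth dg category is $\Pi_N\cA=T_\cA(\cA^![N-1])$, and that this construction is Morita invariant \cite{Ke2}.

\begin{prop}\label{prop:realize}
Let $\cA$ be non-zero, finite and bounded. For every sufficiently large $N$ there is a $2$-connected Weinstein domain $X$ of dimension $2N$ such that $\cW(X)$ is Morita equivalent to $\Pi_N\cA$.
\end{prop}

\begin{proof}
Let $(Y_0,Z_0)=(B^{2m},Z)$ be given by Lemma \ref{lem:pair}. Let $B_0$ be the endomorphism algebra of the sum of the cocores of $Z_0$, and $A$ that of the sum of the linking discs. By (W1), the map $B_0\to A$ represents the functor $\cW(Z_0)\to\cW(Y_0,Z_0)$, and $A$ is Morita equivalent to $\cA$. Both algebras are smooth, so $\Theta$ is a perfect $A$-bimodule.

Let $(Y_{j+1},Z_{j+1})$ be the product of $(Y_j,Z_j)$ with $T^*[0,1]$. Its wrapped category is again $A$, by (W2). The hypersurface $Z_{j+1}$ is the double of the sector of $(Y_j,Z_j)$ along $Z_j$. The collar of either half of this double is isotopic to the whole sector of $(Y_{j+1},Z_{j+1})$, so its inclusion induces an equivalence. By (W4) and induction, $\cW(Z_j)\to\cW(Y_j,Z_j)$ is therefore represented by the map $B_j\to A$ of Lemma \ref{lem:double}.

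Take $X=Z_k$, which has dimension $2N$ with $N=m+k-1$. Each $Y_j$ is contractible, so $X$ is homotopy equivalent to the $k$-fold suspension of the non-empty space $Z$. It is thus $2$-connected for $k\ge3$. By Lemma \ref{lem:double}, $\cW(X)$ is Morita equivalent to $T=T_A(L)$, where $L=\Theta[N-m-1]$.

It remains to identify $\Theta$. By (W5) we have $T^!\simeq T[-N]$. Base change along $T\to A$ gives $(A\oplus L[1])^!\simeq(A\oplus L[1])[-N]$, that is,
\[
A^!\oplus\Theta^![m-N]\ \simeq\ \Theta[-m]\oplus A[-N].
\]
The bimodules $A$, $A^!$, $\Theta$, $\Theta^!$ are perfect and independent of $N$. Since $A$ is bounded, the $\Ext$ groups between them lie in a bounded range of degrees. So for large $N$ the off-diagonal entries of this isomorphism vanish, and $A^!\simeq\Theta[-m]$. Hence $L\simeq A^![N-1]$.
\end{proof}

\subsection{Deformations of the Calabi--Yau completion}

\begin{prop}\label{prop:CYdef}
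Let $\cA$ be a bounded finite cell category with $HH^1(\cA)=0$. Suppose that a derivation $\beta\in\fd^2(\cA)\,\widehat\otimes\,\fm_H$ satisfies the Maurer--Cartan equation and induces an isomorphism $\Spf H\to\Def_\cA$. Then for every sufficiently large $N$, the space $HH^2(\Pi_N\cA)$ is finite-dimensional and the hull of $\Def_{\Pi_N\cA}$ is $H$.
\end{prop}

\begin{proof}
Put $L=\cA^![N-1]$ and $T=\Pi_N\cA$. Give $L$ weight $1$. By \eqref{eq:res}, $HH^*(T)$ is the direct sum of pieces of weight $w\ge-1$, which fit into exact sequences
\begin{equation}\label{eq:weights}
\Ext^{j-1}(L,L^{\otimes(w+1)})\to HH^j(T)_w\to\Ext^j(\cA,L^{\otimes w}).
\end{equation}
The $\Ext$ groups are taken over $\cA$-bimodules, and the last one is zero when $w=-1$.

We claim that only $w=0$ contributes to $HH^1$, $HH^2$ and $HH^3$ when $N$ is large. For $w=-1$ the first term is $\Ext^{j-N}(\cA^!,\cA)$, which vanishes by boundedness. Next, since $\cA^!$ is perfect and $\cA$ is bounded, there is a constant $c$ such that $(\cA^!)^{\otimes w}$ has cohomology in degrees at most $cw$ for all $w\geq 1$. So for $w\ge1$ the outer terms of \eqref{eq:weights} vanish for $j>c'w-(N-1)w$, where $c'$ is independent of $w$ and $N$. This proves the claim. By (D), we may replace $CC^*(T)$ by the subalgebra $\fg$ of cochains of weight zero.

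Restriction to $\cA\subset T$ is a map of dg Lie algebras $\fg\to CC^*(\cA)$. On cohomology it is the second arrow of \eqref{eq:weights}. It is injective on $H^2$, because
\[
\Ext^1(L,L)\cong\Ext^1(\cA^!,\cA^!)\cong HH^1(\cA)=0.
\]
We obtain a morphism $\Def_\fg\to\Spf H$ which is injective on tangent spaces.

To construct a section, define $\cA^!$ using the standard resolution of Section \ref{sec:cells}. The differential of $T$ is then given by a formula in terms of the differential $d$ of $\cA$, and this formula makes sense over any base ring. Substituting $d+\beta$ for $d$ gives a weight-preserving deformation of the differential of $T$, whose restriction to $\cA$ is $\beta$. This is a section $\Spf H\to\Def_\fg$, and Lemma \ref{lem:retract} applies.
\end{proof}

\section{Counter machines}\label{sec:machines}

\subsection{Power series from machines}

Let $\mathcal T=\Q\langle s,t\rangle/(ts-1)$. It acts on $\Q[u]$: the generator $s$ multiplies by $u$, while $t$ lowers the exponent by one and kills $1$. The idempotent $p=1-st$ projects to the constants. We have $\mathcal Tp\cong\Q[u]$ and $p\mathcal Tp=\Q$. We regard the exponent of $u$ as a counter, so that $s$, $t$ and $p$ are the instructions ``increment'', ``decrement if positive'' and ``test for zero''.

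Put $D=\mathcal T^{\otimes c}$. For a finite set $\Sigma$ of states, let $V=\Q[u_1,\dots,u_c]^\Sigma$. The monomial basis of $V$ is the set of \emph{configurations} of a machine with $c$ counters. We identify a state with the configuration in which all counters are zero. Consider a program which is made from the three instructions, and which is allowed to branch with weights in $\Q[x]=\Q[x_1,\dots,x_r]$. It defines a weighted directed graph on the configurations, whose transition operator is a $\Sigma\times\Sigma$ matrix over $D[x]$.

\begin{lemma}\label{lem:machine}
Let $f_1,\dots,f_k\in\Q[[x]]$ be computable. There is a program, with transition operator $\Psi(x)$ and distinguished states $\sigma_0,\dots,\sigma_k$, such that:
\begin{enumerate}
\item $1-\Psi(0)$ is injective on $V$;
\item the equation $(1-\Psi(x))\phi=\sigma_0$ has a solution $\phi(x)\in V[[x]]$, and the coefficient of $\sigma_a$ in $\phi(x)$ is $f_a$ for $1\le a\le k$.
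\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_a=\sum_\alpha f_{a,\alpha}x^\alpha$. The program starts at $\sigma_0$ and has five consecutive stages. Steps have weight $1$ unless stated otherwise.

\emph{Input.} For $i=1,\dots,r$ in turn, either increment the $i$th counter with weight $x_i$ and repeat, or move on. Then branch according to $a\in\{1,\dots,k\}$. For each $a$ and $\alpha$, exactly one path leaves this stage in branch $a$ with $\alpha$ in the counters, and it has weight $x^\alpha$.

\emph{Computation.} Compute a sign and integers $j\ge0$, $b\ge1$, $0\le b'\le b$ with $f_{a,\alpha}=\pm2^jb'/b$. This can be done by a deterministic counter machine \cite{Mi}. Let every instruction of this stage also increment an extra counter, the clock.

\emph{Scaling.} Count $j$ down to zero with weight $2$ per step. Then make one step of weight $\pm1$, according to the sign.

\emph{Random walk.} Two counters now hold $b'$ and $b-b'$. While both are positive, move one unit from either of them to the other, with weight $1/2$ for each choice. If the second is zero, proceed to the last stage. If only the first is zero, stop. The total weight of the paths which proceed is the gambler's ruin probability $b'/b$.

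\emph{Erasure.} Count each counter down to zero in turn, and stop in the state $\sigma_a$.

Let $\phi(x)$ be the weighted sum of the endpoints of all paths from $\sigma_0$. The coefficient of $x^\alpha$ involves only finitely many configurations. The only cycles among them belong to absorbing random walks on finite intervals, so this coefficient converges to an element of $V$. This proves (2).

For (1), set $x=0$ and consider the graph on all configurations, whether or not they are reachable from $\sigma_0$. Because of the clock, every directed cycle lies in the random walk stage. So each strongly connected component is either a vertex without loops or the interior of a finite interval. In both cases the corresponding diagonal block of $1-\Psi(0)$ is invertible. Given $0\ne v\in V$, choose a component which meets the support of $v$ and cannot be reached from any other such component. Then $(1-\Psi(0))v$ is non-zero on this component.
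\end{proof}

\subsection{Objects from machines}

\begin{prop}\label{prop:object}
Let $H$ be computable. There is a finite bounded dg category $\cC$, and a twisted complex $E$ over it, with $\Ext^0(E,E)=\Q$ and $\Def_E\cong\Spf H$.
\end{prop}

\begin{proof}
Write $H$ as in \eqref{eq:H} and apply Lemma \ref{lem:machine}. The algebra $\mathcal T$ is quasi-isomorphic to $\Q\langle s,t,h\rangle$ with $dh=ts-1$, because the monomial $ts$ has no self-overlaps. So $D$ and $S=\Q[x]$ are finite, by Proposition \ref{prop:cubical}.

We identify twisted complexes over these algebras with complexes of free right modules. Let $P=p^{\otimes c}D$. It is a twisted complex, since $p\mathcal T$ is the cone of left multiplication by $s$ on $\mathcal T$. We have $\End(P)=\Q$ and $\Hom(P,D^\Sigma)=V$. The vector $\sigma_0\in V$ is thus a map $P\to D^\Sigma$. Likewise, the functional $\lambda:V\to\Q^k$ which reads the coefficients of $\sigma_1,\dots,\sigma_k$ is induced by a map $D^\Sigma\to P^k$. Define an $(S,D)$-bimodule, in degrees $0$ and $1$, by
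\[
\cM=\Big(S\otimes(P\oplus D^\Sigma)\longrightarrow S\otimes(D^\Sigma\oplus P^k)\Big),\qquad (z,v)\mapsto\big((1-\Psi(x))v-\sigma_0z,\ \lambda v\big).
\]
Let $\cC$ be the gluing of $D$ to $S$ along $\cM$. It is finite and bounded.

For $\xi\in\fm^{\oplus r}$, let $N_\xi$ be the Koszul complex of $x-\xi$ over $S\otimes R$. Morphisms from $P$ to $N_\xi$ in $\cC\otimes R$ are computed by the complex
\begin{equation}\label{eq:jump}
(\Q\oplus V)\otimes R\to(V\oplus\Q^k)\otimes R,\qquad(z,v)\mapsto\big((1-\Psi(\xi))v-z\sigma_0,\ \lambda v\big),
\end{equation}
in degrees $0$ and $1$. The operator $1-\Psi(\xi)$ is injective, since it is injective modulo $\fm$. So the kernel of \eqref{eq:jump} consists of the pairs $(z,z\phi(\xi))$ such that $zf_a(\xi)=0$ for all $a$. In particular, for $R=\Q$ it is spanned by $\psi=(1,\phi(0))$.

Put $E=\Cone(\psi:P\to N_0)$. There are no morphisms from $N_0$ to $P$, so $\End(E)$ is the fibre of $\End(P)\oplus\End(N_0)\to\Hom(P,N_0)$. This gives $\Ext^0(E,E)=\Q$. For the same reason, a deformation of $E$ consists of deformations of $P$, of $N_0$ and of $\psi$. The module $P$ is rigid, and every deformation of $N_0$ is isomorphic to $N_\xi$ for a unique $\xi$. A deformation of $\psi$ is an element $(z,z\phi(\xi))$ of the kernel of \eqref{eq:jump} with $z\in1+\fm$. It exists exactly when all $f_a(\xi)$ vanish, and an automorphism of $P\otimes R$ then makes $z=1$. Hence
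\[
\Def_E(R)=\{\xi\in\fm^{\oplus r}: f_1(\xi)=\dots=f_k(\xi)=0\}.\qedhere
\]
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $X$ be a graded Weinstein domain. Up to deformation it admits a Lefschetz fibration with Weinstein fibre \cite{GP}. By generation and stop removal \cite[\S 1]{GPS}, $\cW(X)$ is then equivalent to the quotient of the directed category of thimbles by finitely many twisted complexes. So $\cW(X)$ is finite, and Proposition \ref{prop:computable} shows that $\cK(X)$ is computable.

Conversely, let $H$ be computable. Propositions \ref{prop:object} and \ref{prop:rigid} produce a category $\cA$ which satisfies the hypotheses of Proposition \ref{prop:CYdef}. For large $N$, the domain $X$ of Proposition \ref{prop:realize} therefore has finite-dimensional $SH^2$, and $\cK(X)\cong H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
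Part (1) holds because polynomials are computable. For (2), take $H=\Q[[x]]/(x^3)$. The hull of a formal $L_\infty$ algebra is cut out by quadrics, which $H$ is not. Moreover, every local homomorphism $H\to\Q[[q]]$ kills $x$.

For (3) we use a variant of an example of Whitney \cite{Wh}. Let $\gamma(z)=3+\sum_{j\ge1}j!\,z^j$, and let $H$ be the quotient of $\Q[[x,y,z]]$ by
\[
xy\,(x-y)\,(x-(2+z)y)\,(x-\gamma(z)y).
\]
Suppose that the complexification of $H$ is the completion of an analytic germ. Completion preserves the irreducible components of an analytic germ. So the germ consists of five smooth surfaces in $\C^3$ which meet along a smooth curve. The cross-ratios of their tangent planes are holomorphic functions on that curve, and two of them are $2+z$ and $\gamma(z)$. Hence $z$ is a holomorphic coordinate on the curve and $\gamma$ converges, which is false.
\end{proof}

\section{Cotangent bundles}\label{sec:cotangent}

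\subsection{Reduction to the cohomology algebra}\label{sec:reduction}

Let $Q$ be closed, simply connected and spin. By Abouzaid's theorem \cite{Ab}, $\cW(T^*Q)$ is equivalent to $C_{-*}(\Omega Q)$. Choose a minimal $A_\infty$ structure on $H^*(Q)$ which is quasi-isomorphic to $C^*(Q)$. By Adams' theorem \cite{Ad}, $C_{-*}(\Omega Q)$ is quasi-isomorphic to the cobar construction $\cA$ of the dual $A_\infty$ coalgebra. This is a free algebra on finitely many generators of negative degree. Hence $\fd(\cA)$ is finite-dimensional in each degree, and Proposition \ref{prop:computable} proves the first statement of Theorem \ref{thm:B}.

Furthermore, dualizing identifies $\fd(\cA)$ with the normalized Hochschild complex of the $A_\infty$ algebra $H^*(Q)$. To prove the second statement we will construct a suitable cohomology algebra. For an algebra with a weight grading, we write $\Def^{\mathrm{gr}}$ for the deformation functor of the Hochschild cochains of weight zero. It classifies flat deformations as a graded associative algebra.

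\subsection{Configurations}

Let $H$ be algebraic. After clearing denominators and adding variables, $\Spf H$ is the formal neighbourhood of a rational solution of a system with unknowns $x_0=0$, $x_1=1$, $x_2,\dots,x_q$, in which each equation has the form $x_a+x_b=x_c$ or $x_ax_b=x_c$. The solution determines an indexed family of points in $\mathbb P^2$, which need not be distinct:
\[
p_{ab}=(x_a:x_b:1),\qquad e_1=(1:0:0),\qquad e_2=(0:1:0),\qquad e_3=(1:1:0).
\]
We call the following sets of indices \emph{lines}:
\begin{itemize}
\item $\{e_1,e_2,e_3\}$ and $\{e_3,p_{00},\dots,p_{qq}\}$;
\item $\{e_1,p_{0a},\dots,p_{qa}\}$ and $\{e_2,p_{a0},\dots,p_{aq}\}$, for each $a$;
\item $\{e_3,p_{0a},p_{bc}\}$, for each equation $x_a+x_b=x_c$;
\item $\{p_{00},p_{1a},p_{bc}\}$, for each equation $x_ax_b=x_c$.
\end{itemize}
Each of these spans a line in $\mathbb P^2$.

Consider deformations of the points which keep each of these sets collinear, modulo projective transformations. We can use the transformations to fix the frame $e_1,e_2,p_{00},p_{11}$. The first two kinds of line then fix $e_3$, and force $p_{ab}=(\tilde x_a:\tilde x_b:1)$ for some $\tilde x_a$ with $\tilde x_0=0$ and $\tilde x_1=1$. The last two kinds impose the equations. So the functor of such deformations is $\Spf H$.

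\subsection{A graded algebra}

Let $\Gamma$ be the set of pairs $(p,\ell)$, where $\ell$ is a line and $p\in\ell$. In the algebra $\Q^\Gamma$, let $U_1$ be the subalgebra of functions of $p$, and $U_2$ that of functions of $\ell$. The incidence graph is connected, so $U_1\cap U_2=\Q$. Choose a vector representing each point, and let $V\subset U_1$ be the three-dimensional span of the coordinate functions. Define a graded subalgebra $B=\bigoplus B_it^i$ of $\Q^\Gamma[t]$ by the table
\[
\begin{array}{c|ccccccccc}
i&0&5&6&8&10&12&13&14&11\text{ or }{\ge15}\\ \hline
B_i&\Q&U_1&U_2&V&U_1^2&U_2^2&U_1V&U_2V&\Q^\Gamma
\end{array}
\]
and by $B_i=0$ for the remaining $i$.

\begin{lemma}\label{lem:B}
There is a smooth morphism $\Def^{\mathrm{gr}}_B\to\Spf H$. Every derivation of $B$ of weight zero is a multiple of $t\partial_t$.
\end{lemma}

\begin{proof}
Let $\tilde B$ be a graded deformation over $R$. The powers of a lift of $t^5$ form an Ore set, as $\tilde B$ is a nilpotent extension of a commutative ring. The localization is a flat graded deformation of $\Q^\Gamma[t^{\pm1}]$. Lifting the idempotents and then $t$, we identify it with $R^\Gamma[t^{\pm1}]$, uniquely up to multiplying $t$ by a unit of $R^\Gamma$. So $\tilde B$ is a subalgebra of $R^\Gamma[t]$, and each $\tilde B_i$ is a direct summand of $R^\Gamma$ lifting $B_i$. By Nakayama's lemma, $\tilde B$ amounts to a triple of summands $(\tilde U_1,\tilde U_2,\tilde V)$ such that the four products $\tilde U_i^2$ and $\tilde U_i\tilde V$ are again summands.

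Choose $h_i\in\tilde U_i$ lifting $1$. Then $h_i^{-1}\tilde U_i$ is contained in its square and has the same rank, so it is a subalgebra. Idempotents lift uniquely in $R^\Gamma$, and hence $\tilde U_i=h_i(U_i\otimes R)$.

Evaluation at $(p,\ell)$ defines a point of the projective plane $\mathbb P(\tilde V^\vee)$. Up to the unit $h_i$, the product $\tilde U_i\tilde V$ is the direct sum of the restrictions of $\tilde V$ to the level sets of $p$ (for $i=1$) or of $\ell$ (for $i=2$). So the condition on $\tilde U_1\tilde V$ says that the point defined by $(p,\ell)$ is independent of $\ell$. The condition on $\tilde U_2\tilde V$ says that the points on each $\ell$ are collinear. This defines the morphism to $\Spf H$. The only other data are the units $h_1,h_2$ and a vector representing the point of each pair $(p,\ell)$. These can always be lifted, so the morphism is smooth.

Finally, a derivation of weight zero extends to $\Q^\Gamma[t^{\pm1}]$, where it has the form $g\,t\partial_t$ with $g\in\Q^\Gamma$. It preserves $B_5$ and $B_6$, so $g\in U_1\cap U_2=\Q$.
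\end{proof}

Let $\bar B$ be the quotient of $B$ by the part of weight greater than $57$.

\begin{lemma}\label{lem:trunc}
Lemma \ref{lem:B} also holds for $\bar B$.
\end{lemma}

\begin{proof}
The element $t^5$ is central and is not a zero divisor, and $B/(t^5)$ lies in weights at most $19$. By the bar resolution, $\Tor_j^{B/(t^5)}(\Q,\Q)$ lies in weights at most $19j$. By the change of rings spectral sequence, so does $\Tor_j^B(\Q,\Q)$.

Now restrict normalized Hochschild cochains of weight zero from $B$ to $\bar B$. This is a surjection of dg Lie algebras. Its kernel has a complete filtration by the total weight $w>57$ of the inputs. The graded pieces have cohomology $\Hom(\Tor_j^B(\Q,\Q)_w,B_w)$ in degree $j$, and this vanishes for $j\le3$. So restriction is bijective on $H^1$ and $H^2$ and injective on $H^3$, and (D) applies.
\end{proof}

\subsection{The manifold}

Let $\mathsf P=\bar B\oplus\bar B^\vee$ be the trivial square-zero extension, with $\bar B_i^\vee$ placed in weight $172-i$.

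\begin{lemma}\label{lem:P}
The hull of $\Def^{\mathrm{gr}}_{\mathsf P}$ is $H[[y_1,\dots,y_l]]$ for some $l$.
\end{lemma}

\begin{proof}
The two summands of $\mathsf P$ lie in weights $[0,57]$ and $[115,172]$. For weight reasons, a graded deformation of $\mathsf P$ is therefore a square-zero extension of a deformation $\tilde B$ of $\bar B$ by a deformation of the bimodule $\bar B^\vee$. The dual of this bimodule deforms the diagonal. So it is the diagonal bimodule of $\tilde B$ twisted by a unique graded automorphism lifting the identity.

The derivations of $\bar B$ of weight zero are the multiples of $t\partial_t$. By induction on the length of $R$, every such automorphism therefore acts by $\mu^i$ in weight $i$, for a unique $\mu\in1+\fm$. Conversely, every $\mu$ occurs. Hence $\Def^{\mathrm{gr}}_{\mathsf P}\cong\Def^{\mathrm{gr}}_{\bar B}\times\Spf\Q[[y]]$. By Lemma \ref{lem:trunc} this functor is smooth over $\Spf H$, and so is its hull.
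\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first statement was proved in Section \ref{sec:reduction}. For the second, put weight $i$ in cohomological degree $36i$, and let $n=36\cdot172=6192$. By rational homotopy theory there is a finite simply connected complex $K$ of dimension $36\cdot57$ with $H^*(K;\Q)\cong\bar B$. Let $Q$ be the boundary of a smooth regular neighbourhood of $K$ in $\mathbb R^{n+1}$. It is closed, simply connected and stably parallelizable. Its cohomology agrees with that of $K$ up to the middle degree, so Poincar\'e duality gives an isomorphism of algebras $H^*(Q;\Q)\cong\mathsf P$.

Consider a normalized Hochschild cochain on $H^*(Q)$ which has $j$ inputs and lowers the weight by $s$. Its degree is $j-36s$. Suppose that this degree is $1$, $2$ or $3$, so that $s\ge0$. If $s\ge1$ then $j>36s$. Each input has weight at least $5$, so the output has weight at least $5j-s>179$, and the cochain vanishes.

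Thus the cochains of degree $1$, $2$ and $3$ are exactly the cochains of weight zero with $1$, $2$ and $3$ inputs. In particular, a minimal $A_\infty$ structure on $H^*(Q)$ has no higher products, and its Hochschild complex has deformation functor $\Def^{\mathrm{gr}}_{\mathsf P}$. By Section \ref{sec:reduction} and Lemma \ref{lem:P}, we conclude that $\cK(T^*Q)\cong H[[y_1,\dots,y_l]]$.
\end{proof}

\end{document}
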